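\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ori}{or}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\av}{av}

\title{\textbf{Reconstruction of Locally Polycyclic Groups with Unique Roots from the Division Rings of Fractions of Their Group Algebras}}
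\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a field of characteristic zero, and let $G$ be a locally polycyclic group, of any cardinality, in which $x^n=y^n$ with $n\ge1$ implies $x=y$. We prove that the Ore division ring of fractions $D_k(G)$ of $k[G]$ determines $G$ among all groups whose group algebra is an Ore domain. For polycyclic $G$ we prove over every field that $D_k(G)$ determines $G$ among torsion-free virtually polycyclic groups. The first result extends the theorem of Lin and Wang on torsion-free nilpotent and hypercentral groups. No bi-invariant ordering is assumed, and both results apply to a subgroup of finite index in every polycyclic group. The proof takes lowest terms for a compact family of one-sided orderings at once, which gives a cocycle. We turn this cocycle into a group isomorphism using an integer-valued invariant integral on the space of orderings, whose existence follows from Dirichlet's unit theorem. We also show that in odd characteristic the conclusion fails for finitely presented metabelian groups of finite rank with unique roots.
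\end{abstract}

\section{Introduction}

If the group algebra $k[G]$ is an Ore domain, it has a division ring of fractions $D_k(G)$, and one may ask how much of $G$ this division ring remembers. The question makes sense for every torsion-free virtually polycyclic group, whose group algebra is a noetherian domain \cite{FS,Cliff}. It is harder than the isomorphism problem for $k[G]$, because $G$ can no longer be located among the units.

Farkas, Schofield, Snider and Stafford \cite{FSSS} showed that $D_k(G)$ distinguishes finitely generated torsion-free nilpotent groups, and that it does not distinguish torsion-free supersolvable groups. In characteristic zero, Lin and Wang recently removed finite generation, first for abelian groups \cite{LWab} and then for nilpotent and hypercentral groups \cite{LW}. Their method starts from a bi-invariant ordering, which makes the lowest term of a Malcev--Neumann series multiplicative. Their most general statement \cite[Theorem 12.5]{LW} assumes such orderings on both groups. However, there are polycyclic groups in which no subgroup of finite index is bi-orderable (Example \ref{ex:nonorderable}).

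We show that orderability can be replaced by a much weaker condition. A group has \emph{unique roots} if $x^n=y^n$ with $n\ge 1$ implies $x=y$. It is \emph{locally polycyclic} if its finitely generated subgroups are polycyclic. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $k$ be a field of characteristic zero, and let $G$ be a locally polycyclic group with unique roots. Let $H$ be any group such that $k[H]$ is an Ore domain. If
\[
D_k(G)\cong D_k(H)
\]
as $k$-algebras, then $G\cong H$.
\end{theorem}

Torsion-free hypercentral groups are locally nilpotent and have unique roots. So Theorem \ref{thm:main} contains Theorem 1.1, Corollary 12.1 and the hypercentral case of Theorem 12.5 of \cite{LW}, and it makes no structural assumption on $H$. For finitely generated groups the characteristic can be arbitrary.

\begin{theorem}\label{thm:anyfield}
Let $k$ be any field, $G$ a polycyclic group with unique roots, and $H$ a torsion-free virtually polycyclic group. If $D_k(G)\cong D_k(H)$ as $k$-algebras, then $G\cong H$.
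\end{theorem}

\begin{corollary}\label{cor:virtual}
Every virtually polycyclic group has a subgroup of finite index all of whose subgroups are determined by their division rings, in the sense of Theorems \ref{thm:main} and \ref{thm:anyfield}.
\end{corollary}

Unique roots cannot be weakened to torsion-freeness, by \cite{FSSS}. Nor can ``polycyclic'' be weakened to ``solvable of finite rank'' in Theorem \ref{thm:anyfield}: Proposition \ref{prop:counter} gives a counterexample in every odd characteristic.

Our substitute for an invariant ordering is an invariant way of averaging over all orderings with integer weights.

\begin{theorem}[see Theorem \ref{thm:integral}]\label{thm:integral-intro}
Let $V$ be an algebraic extension of $\Q$, and let $\Delta\le V^\times$ be a torsion-free group of algebraic units. On the clopen subsets of the space of orderings of $(V,+)$ there is a finitely additive, $\Delta$-invariant, $\Z$-valued measure of total mass $1$.
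\end{theorem}

Section 2 proves Theorem \ref{thm:integral-intro}. Section 3 shows that a locally polycyclic group with unique roots is built from factors to which it applies. Section 4 constructs the lowest-term cocycle, which takes values in $F^\times G$, where $F$ is the center of $D_k(G)$. In Section 5 we average constant terms to obtain traces, and use them to control the kernel of the cocycle. Sections 6 and 7 remove the dependence on the ordering and produce an isomorphism $F^\times H\cong F^\times G$. Section 8 cancels $F^\times$; that step follows \cite[Sections 9--11]{LW} and quotes two theorems from that paper. Section 9 completes the proofs, Section 10 gives the examples, and Section 11 records what we have not settled.

Two further ideas are borrowed. Following a cocycle along a pair of asymptotic orbits, as in Lemma \ref{lem:walls}, is a standard device in symbolic dynamics; see Schmidt \cite{Schmidt} and Chung and Jiang \cite{CJ}. The use of chain conditions on $D\otimes_k D^{\mathrm{op}}$ in Section 9 goes back to Resco, Small and Wadsworth \cite{RSW}.

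Throughout, $k(A)=\Frac k[A]$ for a torsion-free abelian group $A$. A \emph{root} of a subgroup $S$ is an element with a positive power in $S$, and $S$ is \emph{isolated} if it contains all its roots.

\section{An Invariant Integral on the Space of Orderings}

We first describe locally constant functions of an ordering by means of zonotopes. This gives an exact complex, from which Theorem \ref{thm:integral-intro} follows by counting projective dimensions.

For a $\Q$-vector space $V$, let $\Ord(V)$ be the set of translation-invariant total orderings of $V$. It is compact in the weakest topology for which the sign of each vector is continuous \cite{Sikora}. A locally constant function on $\Ord(V)$ therefore depends only on the signs of finitely many vectors. Let $C(V)$ be the group of locally constant functions $\Ord(V)\to\Z$.

Let $w=\Q e$ be a line and $\xi\in\Ord(V/w)$. There are two orderings $\xi^+,\xi^-$ of $V$ in which each vector outside $w$ has the sign of its image; $e$ is positive in $\xi^+$ and negative in $\xi^-$. We call such a pair a \emph{flip along $w$}.

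For a finite set $\mathcal A$ of pairwise non-parallel nonzero vectors, let $Z_{\mathcal A}=\sum_{a\in\mathcal A}[-a,a]\subset V\otimes\mathbb R$. The faces of this polytope are the sets
\begin{equation}\label{eq:faces}
\sum_{a\in\mathcal A\cap X}[-a,a]+\sum_{a\in\mathcal A\setminus X}\sgn_\xi(a)\,a,
\end{equation}
where $X$ is spanned by a subset of $\mathcal A$ and $\xi\in\Ord(V/X)$. This is the usual description of faces by linear functionals, since orderings and generic functionals give the same sign patterns on a finite set. In particular, vertices come from orderings of $V$, and edges come from flips.

Let $f$ be a locally constant function on $\Ord(V)$ with values in any set. A \emph{wall} of $f$ is a line $w$ such that $f$ takes different values on the two members of some flip along $w$.

\begin{lemma}\label{lem:gallery}
The function $f$ has finitely many walls. Any $\eta,\eta'\in\Ord(V)$ are joined by a finite sequence in which each step either preserves $f$ or is a flip along a line on which $\eta$ and $\eta'$ disagree. Hence $f(\eta)$ depends only on the restrictions of $\eta$ to the walls of $f$.
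\end{lemma}

\begin{proof}
Choose $\mathcal A$ so that $f$ depends only on the signs on $\mathcal A$. Every wall contains a vector of $\mathcal A$. The orderings $\eta,\eta'$ give two vertices of $Z_{\mathcal A}$. Moving a linear functional along a generic segment joins these vertices by an edge path that changes only the signs on which they disagree. Each edge is realized by a flip.
\end{proof}

Now let $V$ be finite-dimensional. For a subspace $X$, let $\ori(X)\cong\Z$ be the group whose two generators are the orientations of $X$, with $\ori(0)=\Z$. Put
\[
C^j(V)=\bigoplus_{\dim X=j}C(V/X)\otimes\ori(X).
\]
Define $d:C^j(V)\to C^{j+1}(V)$ as follows. If $f\in C(V/X)$ and $X'=X\oplus\Q e$, the $X'$-component of $d(f\otimes\varepsilon)$ is the function $\xi\mapsto f(\xi^+)-f(\xi^-)$ on $\Ord(V/X')$, tensored with $e\wedge\varepsilon$. This does not depend on $e$. The components with $X'\not\supset X$ are zero.

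\begin{lemma}\label{lem:exact}
The sequence $0\to\Z\to C^0(V)\to\dots\to C^{\dim V}(V)\to0$ is an exact complex.
\end{lemma}

\begin{proof}
For $\mathcal A$ as above, let $C^\bullet_{\mathcal A}$ be the subgroup in which $X$ is spanned by vectors of $\mathcal A$ and $f$ depends only on the signs on $\mathcal A\setminus X$. For such $f$, the $X'$-component vanishes unless $X'$ meets $\mathcal A\setminus X$. By \eqref{eq:faces}, $C^j_{\mathcal A}$ is the group of cellular $j$-cochains of $Z_{\mathcal A}$. A face with direction space $X'$ has exactly two facets with direction space $X$, and they occur with opposite signs. So $d$ is the cellular coboundary. Each $Z_{\mathcal A}$ is contractible, and $C^\bullet(V)$ is the directed union of the $C^\bullet_{\mathcal A}$.
\end{proof}

\begin{theorem}\label{thm:integral}
Let $V$ be an algebraic extension of $\Q$, and let $\Delta\le V^\times$ be a torsion-free group of algebraic units. Then $C(V)/\Z$ is a projective $\Z\Delta$-module. Consequently there is a $\Delta$-invariant homomorphism $\mu:C(V)\to\Z$ with $\mu(1)=1$.
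\end{theorem}

\begin{proof}
Let $X\subset V$ be a subspace of finite dimension $j\ge1$. The elements of $V$ that multiply $X$ into itself form a field of degree at most $j$. By Dirichlet's unit theorem, the stabilizer $\Delta_X$ is free abelian of rank at most $j-1$. Hence:
\begin{quote}
$(*)$ a module induced from a $\Z$-free $\Delta_X$-module has projective dimension at most $j-1$ over $\Z\Delta$.
\end{quote}

Write $V$ as the union of number fields $V_1\subseteq V_2\subseteq\cdots$. Let $\mathcal K_0=0$. For $n\ge1$, let $\mathcal K_n$ be the direct sum, over the distinct translates $V'=qV_n$ with $q\in\Delta$, of the exact complexes
\[
0\to C^0(V')/\Z\to C^1(V')\to C^2(V')\to\cdots.
\]
Restriction of orderings gives $\Delta$-equivariant chain maps $\mathcal K_n\to\mathcal K_{n+1}$.

Distinct translates of $V_n$ meet in $0$. So in degree $j\ge1$, each $X$ indexes at most one summand of $\mathcal K_n$. On this summand the chain map is the pullback along the surjection from $S=\Ord(qV_{n+1}/X)$ to $S'=\Ord(qV_n/X)$, and is injective. Its cokernel embeds, by $f\mapsto f(s)-f(t)$, in the group of locally constant integer functions on $S\times_{S'}S$. That group is free, being the union of a sequence of free groups of finite rank, each a summand of the next.

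Thus $\mathcal K_n\to\mathcal K_{n+1}$ is injective in positive degrees, and hence also in degree $0$. Its cokernel $\mathcal E$ is a bounded exact complex. By $(*)$, $\mathcal E^j$ has projective dimension at most $j-1$ for $j\ge1$. Let $Y^j=\ker(\mathcal E^j\to\mathcal E^{j+1})$. The sequences
\[
0\to Y^j\to\mathcal E^j\to Y^{j+1}\to0
\]
show, by descending induction, that $Y^j$ has projective dimension at most $j-1$. So $\mathcal E^0\cong Y^1$ is projective.

Each element of $\mathcal K^0_n$ maps into the single summand $C(V_m)/\Z$ of $\mathcal K_m^0$ when $m$ is large. Hence the union of the $\mathcal K^0_n$ is $C(V)/\Z$, which is therefore a direct sum of projective modules. It follows that $\Z\to C(V)$ has an equivariant retraction $\mu$.
\end{proof}

If $f$ is locally constant with values in any abelian group, we put $\int f\,d\mu=\sum_a\mu(1_{\{f=a\}})\,a$. This is a finite sum. It is additive in $f$, is $\Delta$-invariant, and returns the value of a constant function. We use the same notation for multiplicative groups.

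\section{Locally Polycyclic Groups with Unique Roots}

The aim of this section is a chain of normal subgroups whose factors satisfy the hypotheses of Theorem \ref{thm:integral}.

We use the following standard facts \cite{Segal,LR}. Subgroups of a virtually polycyclic group are finitely generated. An infinite virtually polycyclic group has a nontrivial free abelian characteristic subgroup. The Fitting subgroup $\Fit(G)$ of a virtually polycyclic group is nilpotent, and $G/\Fit(G)$ is virtually abelian. A torsion-free locally nilpotent group has unique roots, and in it the roots of any subgroup form a subgroup. The first lemma is also classical; see \cite{Baumslag} for background.

\begin{lemma}\label{lem:roots}
Let $P$ have unique roots.
\begin{enumerate}
\item[(i)] If positive powers of $x$ and $y$ commute, then $x$ and $y$ commute.
\item[(ii)] $P/Z(P)$ has unique roots.
\item[(iii)] If $P$ is generated by roots of a nilpotent subgroup $P_0$, then $P$ is nilpotent.
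\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $x^m$ commutes with $u$, then $(uxu^{-1})^m=x^m$, so $x$ commutes with $u$. Apply this twice.

(ii) If $x^n\in y^nZ(P)$, then $x$ and $y$ commute by (i). So $(xy^{-1})^n$ is central, and so is $xy^{-1}$.

(iii) If $P_0=1$, then $P=1$. Otherwise $Z(P_0)\le Z(P)$ by (i). Pass to $P/Z(P)$ and use induction on the class of $P_0$.
\end{proof}

\begin{lemma}\label{lem:quotient}
Let $G$ be locally virtually polycyclic with unique roots. Then every torsion-free quotient $G/S$ has unique roots.
\end{lemma}

\begin{proof}
We may assume that $G$ is finitely generated. If $S\ne1$, it contains a nontrivial abelian normal subgroup of $G$. By Lemma \ref{lem:roots}(i), the roots of that subgroup form an isolated abelian normal subgroup $A\le S$. By induction on the Hirsch length of $S$, it suffices to treat $S=A$.

Suppose $x^n\equiv y^n$ modulo $A$. We may assume $G=\langle x,y\rangle$, so that $z=x^n$ is central modulo $A$. Let $A_0$ be the largest subgroup of $A$ on which $z$ acts unipotently. It is normal in $G$. On $A/A_0$ the map $z-1$ is injective and so has finite cokernel. Thus $A$ has finitely many conjugation orbits on the $G$-invariant set $zA/A_0$. Hence $CA$ has finite index in $G$, where
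\[
C=\{g\in G: gzg^{-1}\in zA_0\}.
\]

Let $g\in C$ and $x'=gxg^{-1}$. Both $x^n$ and $x'^n$ lie in the nilpotent group $\langle z\rangle A_0$. So $\langle x,x'\rangle$ is nilpotent by Lemma \ref{lem:roots}(iii). Its image in $G/A$ is torsion-free nilpotent, and $x'^n\equiv x^n$ there. Hence $x'\equiv x$.

Therefore the centralizer of $xA$ has finite index in $G/A$, and by symmetry so has that of $yA$. The center of $G/A$ then has finite index. By Schur's theorem its derived subgroup is finite, hence trivial. So $G/A$ is torsion-free abelian and $x\equiv y$.
\end{proof}

\begin{lemma}\label{lem:fitting}
If $G$ is virtually polycyclic with unique roots, then $G/\Fit(G)$ is free abelian. In particular, $G$ is poly-$\Z$.
\end{lemma}

\begin{proof}
The roots of $\Fit(G)$ generate a nilpotent normal subgroup, so $\Fit(G)$ is isolated. The quotient is virtually abelian and has unique roots by Lemma \ref{lem:quotient}. It is abelian by Lemma \ref{lem:roots}(i).
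\end{proof}

\begin{proposition}\label{prop:chain}
Let $G$ be locally polycyclic with unique roots, and let $I/G'$ be the torsion subgroup of $G/G'$. There are isolated normal subgroups $G_i^-<G_i^+$, indexed by a totally ordered set, with the following properties.
\begin{enumerate}
\item[(i)] $G_i^+\le G_j^-$ for $i<j$, and the sets $G_i^+\setminus G_i^-$ partition $G\setminus\{1\}$.
\item[(ii)] For each $i$, either $G_i^+\le I$ or $I\le G_i^-$.
\item[(iii)] $G_i^+/G_i^-$ is abelian and is centralized by $I$.
\item[(iv)] $V_i=(G_i^+/G_i^-)\otimes\Q$ can be identified with an algebraic extension of $\Q$ so that $G$ acts by multiplication through a torsion-free group of algebraic units.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a maximal chain of isolated normal subgroups that has $I$ as a member. It is closed under unions and intersections. Its pairs of consecutive members therefore satisfy (i) and (ii). Fix one pair. By Lemma \ref{lem:quotient} we may factor out $G_i^-$, so that $B=G_i^+$ is a minimal nontrivial isolated normal subgroup.

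If $G$ is now abelian, (iii) is clear. Otherwise $B\le I$. By Lemma \ref{lem:fitting}, a finite subset of $I$ lies in $\Fit(G_0)$ for every sufficiently large finitely generated $G_0\le G$. In particular $I$ is locally nilpotent.

Suppose $c=[b,x]\ne1$ with $b\in B$ and $x\in I$. The roots of the normal closure of $c$ form an isolated normal subgroup, which must be $B$. So for a large $G_0$ we have $b,x\in T=\Fit(G_0)$, and a positive power of $b$ lies in the normal closure of $c$ in $G_0$. Let $j$ be least with $b\in Z_j(T)$. The subgroup $Z_{j-1}(T)$ contains $c$, is normal in $G_0$, and is isolated in $T$. It therefore contains $b$, a contradiction. This proves (iii).

By minimality of $B$, $V_i$ is a simple module over the commutative ring $\Q[G/I]$. So it is one-dimensional over the field generated by the image of $G$. For $g\in G$ and $1\ne b\in B$, the group $B\cap\langle b,g\rangle$ is a nonzero lattice on which $g$ acts invertibly. Hence $g$ acts as an algebraic unit. The image of $G$ is torsion-free by Lemma \ref{lem:roots}(i).
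\end{proof}

The only rational algebraic units are $\pm1$. So by (iv), \emph{an element of $G$ that acts nontrivially on $V_i$ has only infinite orbits on the lines of $V_i$}.

\section{The Lowest-Term Cocycle and the Center}

In Sections 4--8, $k$ is any field, $G$ is locally polycyclic with unique roots, and $D=D_k(G)$. We localize at the center, as in \cite[Section 8]{LW}, and then take lowest terms for many orderings simultaneously. Put
\[
F=k(Z(G)),\qquad \tG=F^\times G,\qquad \bar G=G/Z(G)=\tG/F^\times .
\]
Apply Proposition \ref{prop:chain} to $\bar G$. Let $N\le\tG$ be the preimage of $I$, and let $\pi:\tG\to Q=\tG/N$ be the projection. The group $Q$ is torsion-free abelian and acts on each $V_i$.

For $\omega=(\omega_i)\in\prod_i\Ord(V_i)$, call $x\in\bar G_i^+\setminus\bar G_i^-$ \emph{$\omega$-positive} if its image in $V_i$ is $\omega_i$-positive. Write $x<_\omega y$ if $yx^{-1}$ is $\omega$-positive. This is a total ordering of $\bar G$ that is invariant under right multiplication. Conjugation gives a right action of $Q$ on the $\omega$'s, characterized by
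\begin{equation}\label{eq:action}
gx<_\omega gy\iff x<_{\omega g}y .
\end{equation}

Fix a base point $o=(o_i)$ and a subgroup $\Gamma$ with $N\le\Gamma\le\tG$. Call $i$ \emph{moving} if $\Gamma$ acts nontrivially on $V_i$, and put
\[
\Omega=\Omega(\Gamma,o)=\{\omega:\ \omega_i=o_i\text{ whenever $i$ is not moving}\}.
\]
This is a compact $\Gamma$-space. The indices above $I$ are not moving, so all $\omega\in\Omega$ induce the same ordering of $Q$. The main case is $\Gamma=\tG$; a smaller $\Gamma$ is needed only in the proof of Proposition \ref{prop:bijection}.

The $F$-span $R_\Gamma$ of $\Gamma$ is the direct sum of the lines $Fg$, $g\in\Gamma/F^\times$. It is a directed union of noetherian domains, so it has a division ring of fractions $D_\Gamma\subseteq D$. Let $\Lambda$ be the set of locally constant maps $f:\Omega\to\Gamma$ whose values lie in a single coset $\pi(f)\in Q$. It is a group under
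\[
(ff')(\omega)=f(\omega)\,f'(\omega\pi(f)),
\]
and it contains $\Gamma$ as the subgroup of constant maps.

For $0\ne a\in R_\Gamma$, let $\ell_\omega(a)\in\Gamma$ be its $<_\omega$-lowest term. The map $\ell(a):\omega\mapsto\ell_\omega(a)$ belongs to $\Lambda$.

\begin{lemma}\label{lem:cocycle}
The map $\ell$ extends to a homomorphism $D_\Gamma^\times\to\Lambda$ that is the identity on $\Gamma$. Thus, writing $\pi(x)=\pi(\ell(x))$ and $\omega x=\omega\pi(x)$,
\begin{equation}\label{eq:cocycle}
\ell_\omega(xy)=\ell_\omega(x)\,\ell_{\omega x}(y).
\end{equation}
\end{lemma}

\begin{proof}
Let $a,b\in R_\Gamma$ be nonzero, and let $g_0$ be the least element of the support of $a$. For fixed $y$, the product $gy$ with $g$ in that support is least exactly at $g=g_0$. By \eqref{eq:action}, $g_0y$ is least exactly when $y$ is $<_{\omega g_0}$-least. So $\ell$ is multiplicative on $R_\Gamma\setminus\{0\}$, and it extends to the group of fractions of this Ore monoid.
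\end{proof}

Let $v_\omega(x)\in\bar G$ be the image of $\ell_\omega(x)$; we call it the \emph{value} of $x$. Write $x\prec_\omega y$ if $v_\omega(x)<_\omega v_\omega(y)$, or if $x\neq0=y$.

\begin{lemma}\label{lem:rules}
\begin{enumerate}
\item[(i)] For $z\ne0$ we have $xz\prec_\omega yz\iff x\prec_\omega y$, and $zx\prec_\omega zy\iff x\prec_{\omega z}y$.
\item[(ii)] Let $\gamma$ be the least value of the nonzero elements $x_1,\dots,x_n$, and let $s$ be the sum of those $\ell_\omega(x_j)$ that have value $\gamma$. If $s\ne0$, then $\ell_\omega(\sum x_j)=s$. If $s=0$, then $\sum x_j$ is zero or has value greater than $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The second part of (i) follows from \eqref{eq:action} and \eqref{eq:cocycle}. For the first part we may assume $z\in R_\Gamma$. Then $v_\omega(xz)$ is the minimum of $v_\omega(x)g$ over the support of $z$, which is a strictly increasing function of $v_\omega(x)$.

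Statement (ii) is clear in $R_\Gamma$. In general, multiply on the right by a common denominator $z$. By (i) this preserves comparisons, and it multiplies all lowest terms of value $\gamma$ by the same factor $\ell_{\omega\gamma}(z)$.
\end{proof}

Define
\[
\oo=\{x\in D_\Gamma: x\not\prec_\omega1\text{ for all }\omega\in\Omega\},\qquad
\mm=\{x\in D_\Gamma: 1\prec_\omega x\text{ for all }\omega\in\Omega\}.
\]
By Lemma \ref{lem:rules}, $\oo$ is a ring, $\mm$ is an ideal of it, both are invariant under conjugation by $D_\Gamma^\times$, and $\ker\ell=1+\mm$. For $x\in\oo$, put $r_\omega(x)=\ell_\omega(x)$ if $x$ has value $1$, and $r_\omega(x)=0$ otherwise. Then $r_\omega:\oo\to F$ is an $F$-algebra homomorphism, and \eqref{eq:cocycle} gives
\begin{equation}\label{eq:residue}
r_\omega(yxy^{-1})=r_{\omega y}(x).
\end{equation}

\begin{lemma}\label{lem:generic}
Let $k$ be infinite, and let $x_1,\dots,x_n\in D_\Gamma$ be not all zero. There are $\alpha_j\in k$ such that $u=\sum\alpha_jx_j$ is nonzero and $x_j\in u\oo$ for all $j$.
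\end{lemma}

\begin{proof}
For each $\omega$, the lowest terms of least value cancel only when $(\alpha_j)$ lies in a certain proper subspace of $k^n$. Only finitely many subspaces occur, since each $\ell(x_j)$ takes finitely many values. Choose $(\alpha_j)$ outside all of them. Then $x_j\not\prec_\omega u$ for all $j$ and $\omega$, so $u^{-1}x_j\in\oo$.
\end{proof}

\begin{proposition}\label{prop:center}
The center of $D$ is $F$.
\end{proposition}

\begin{proof}
Take $\Gamma=\tG$, and let $z\ne0$ be central. For $g\in G$ we have $g\,\ell_{\omega g}(z)=\ell_\omega(z)\,g$. So $G$ permutes the finitely many elements $\ell_\omega(z)$ by conjugation. Write one of them as $fg_0$ with $f\in F^\times$ and $g_0\in G$. Then $g_0$ commutes with a positive power of every element of $G$, so $g_0\in Z(G)$.

Thus every nonzero central element has value $1$, and $\ell_\omega(z)\in F^\times$. The central element $z-\ell_\omega(z)$ does not have value $1$, so it is zero.
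\end{proof}

Finally, order $Z(G)$ and take lowest coefficients in $F$. This homomorphism $F^\times\to k^\times$ is trivial on $Z(G)=F^\times\cap G$. It therefore extends to a homomorphism
\[
\rho:\tG\to k^\times\qquad\text{with}\qquad \rho|_{k^\times}=\mathrm{id},\quad \rho(G)=1 .
\]

\section{Traces and Polycyclic Subgroups of the Multiplicative Group}

We now prove that $\ker\ell$ meets each polycyclic subgroup of $D_\Gamma^\times$ inside the center of that subgroup. Extending $k$ leaves $\bar G$ and $\Omega$ unchanged and extends $\ell$. So in this section we may, and do, assume that $k$ is algebraically closed. Let $p\ge0$ be its characteristic.

For moving $i$, let $\mu_i$ be given by Theorem \ref{thm:integral}. For the other $i$, let $\mu_i$ be evaluation at $o_i$. A locally constant function on $\Omega$ depends on finitely many coordinates, so iterated integration defines a $\Gamma$-invariant integral $\mu$ on $\Omega$.

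\begin{lemma}\label{lem:trace}
Let $h,y\in D_\Gamma^\times$.
\begin{enumerate}
\item[(i)] If $hyh^{-1}=\zeta y$ with $\zeta\in k^\times$, then $\zeta=1$.
\item[(ii)] $hyh^{-1}-y\notin1+\mm$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:cocycle} and invariance, $x\mapsto\int\rho(\ell_\omega(x))\,d\mu$ is a homomorphism $D_\Gamma^\times\to k^\times$. It is the identity on $k^\times$ and kills commutators.

(ii) Choose a finitely generated $S\le\Gamma/F^\times$ such that $h$ and $y$ are fractions of elements supported in $S$. The chain of Proposition \ref{prop:chain} cuts out a series $1=S_0<\dots<S_n=S$, finite because $S$ has finite Hirsch length. Here $S_j/S_{j-1}\subseteq V_{i_j}$ for distinct indices $i_j$. Let $D_j$ be the division ring generated by the preimage of $S_j$ in $\Gamma$, so that $D_0=F$.

An ordering $\eta$ of $V_{i_j}$ embeds $D_j$ in the Malcev--Neumann division ring \cite{Neumann} of the crossed product of $D_{j-1}$ with $S_j/S_{j-1}$. Let $\epsilon_{j,\eta}:D_j\to D_{j-1}$ be the constant term. The expansion of a fraction $ab^{-1}$ is a geometric series that depends only on which term of $b$ is lowest. So $\epsilon_{j,\eta}(x)$ is locally constant in $\eta$. Put
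\[
\epsilon_j(x)=\int\epsilon_{j,\eta}(x)\,d\mu_{i_j}(\eta),\qquad \tau_j=\epsilon_1\cdots\epsilon_j:D_j\to F .
\]
By invariance of $\mu_{i_j}$, the map $\epsilon_j$ commutes with conjugation by $S$. Hence $\tau_j$ is additive and $S$-invariant, and $\tau_j(1)=1$.

We show by induction that $\tau_j(xx')=\tau_j(x'x)$. The constant term of $xx'$ is a finite sum of products $(ag)(g^{-1}b)$, where $a,b\in D_{j-1}$ and $g$ represents an element of $S_j/S_{j-1}$. The matching summand for $x'x$ is $g^{-1}bag$, and
\[
\tau_{j-1}(ab)=\tau_{j-1}(ba)=\tau_{j-1}(g^{-1}bag).
\]
Integrating over $\eta$ gives the claim.

Next let $\omega\in\Omega$ and $\eta=\omega_{i_j}$. For $0\ne x\in D_j$, the lowest degree of the $\eta$-expansion of $x$ is the image of $v_\omega(x)$ in $S_j/S_{j-1}$. This is clear for elements supported in $S_j$. It passes to fractions by \eqref{eq:cocycle}, because $S_j$ fixes $\eta$. Suppose $1\prec_\omega x$. If the lowest degree is positive, then $\epsilon_{j,\eta}(x)=0$. If it is zero, then $\epsilon_{j,\eta}(x)$ has the same value as $x$ by Lemma \ref{lem:rules}(ii). In both cases $1\prec_\omega\epsilon_{j,\eta}(x)$.

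The only $x\in F$ with $1\prec_\omega x$ is $0$. So each composite of constant terms that comes from a point of $\Omega$ kills $\mm\cap D_n$, and hence so does $\tau_n$. Thus $\tau_n$ equals $1$ on $(1+\mm)\cap D_n$, whereas $\tau_n(hyh^{-1}-y)=0$.
\end{proof}

\begin{lemma}\label{lem:isolated}
If $x,u\in D^\times$ and a positive power of $x$ commutes with $u$, then $x$ commutes with $u$. Hence every torsion-free subgroup of $D^\times$ has unique roots.
\end{lemma}

\begin{proof}
It suffices to treat a prime exponent $n$. Suppose that conjugation $\sigma$ by $x$ is nontrivial on the centralizer of $x^n$ in $D$. If $n\ne p$, then $\sigma$ has an eigenvector with eigenvalue $\zeta\neq1$. If $n=p$, then $\sigma-1$ is nilpotent. So there is an $a$ such that $b=\sigma(a)-a$ is nonzero and fixed, and $y=ab^{-1}$ satisfies $\sigma(y)-y=1$. Both cases contradict Lemma \ref{lem:trace}.

If $x^n=y^n$, it follows that $x$ and $y$ commute, so $(xy^{-1})^n=1$.
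\end{proof}

In particular, elements of finite order lie in $F$, so $1+\mm$ is torsion-free.

\begin{lemma}\label{lem:second}
Let $A\le1+\mm$ be a finitely generated abelian group normalized by $h\in D_\Gamma^\times$. Put $\sigma(x)=hxh^{-1}$ and $\delta(a)=\sigma(a)a^{-1}$. If $\delta^2(A)\subseteq\delta(A)^p$, then $\delta(A)=1$. For $p=0$ the hypothesis means $\delta^2(A)=1$.
\end{lemma}

\begin{proof}
Suppose $\delta(A)\neq1$. We compute in the commutative field generated by $k$ and $A$. Let the $a_j$ generate $A$, and put $z_j=\delta(a_j)$. By Lemma \ref{lem:generic} we can choose $\alpha_j\in k$ such that
\[
u=\sum\alpha_j(a_j-1),\qquad b=\sigma(u)-u=\sum\alpha_j(z_j-1)a_j
\]
satisfy $b\ne0$ and $z_j-1\in b\oo$ for all $j$. Both $u$ and $b$ lie in $\mm$.

It follows that $z-1\in b\oo$ for every $z\in\delta(A)$. By hypothesis, $\delta(z_j)-1$ is $0$ if $p=0$, and has the form $(z-1)^p$ if $p>0$. In either case it lies in $b^2\oo$. Therefore
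\[
\sigma(b)-b=\sum\alpha_j\bigl((z_j-1)^2+(\delta(z_j)-1)z_j^2\bigr)a_j=b^2e\qquad\text{with }e\in\oo .
\]
Consequently
\[
\sigma\Bigl(\frac ub\Bigr)-\frac ub=\frac{u+b}{b(1+be)}-\frac ub=\frac{1-ue}{1+be}\in1+\mm ,
\]
contrary to Lemma \ref{lem:trace}(ii).
\end{proof}

\begin{proposition}\label{prop:kernel}
If $P\le D_\Gamma^\times$ is locally virtually polycyclic, then $P\cap\ker\ell\le Z(P)$.
\end{proposition}

\begin{proof}
We may assume that $P$ is finitely generated. Put $B=P\cap(1+\mm)$ and $B_0=B\cap Z(P)$, and suppose $B\neq B_0$. By Lemma \ref{lem:isolated}, $B/B_0$ is torsion-free. So it has a nontrivial abelian characteristic subgroup $A/B_0$. For $a,h\in A$, the commutator $z=hah^{-1}a^{-1}$ is central in $P$. Lemma \ref{lem:second}, applied to $\langle a,z\rangle$, gives $z=1$. Hence $A$ is free abelian.

Fix $h\in P$. We show that a positive power of $h$ centralizes $A$. By Lemma \ref{lem:isolated} this gives $A\le Z(P)$, a contradiction.

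If $p>0$, replace $h$ by a power that acts trivially on $A/A^p$. Then $\delta^2(A)\subseteq\delta(A)^p$, and Lemma \ref{lem:second} applies.

Let $p=0$. We claim that $h$ has a root of unity as an eigenvalue on every nontrivial $\langle h\rangle$-invariant subgroup $A_1\le A$. Let the $a_j$ generate $A_1$. Choose $u=\sum\alpha_j(a_j-1)$ by Lemma \ref{lem:generic}, so that $a-1\in u\oo$ for all $a\in A_1$. The maps
\[
\phi_\omega:A_1\to F,\qquad \phi_\omega(a)=r_\omega\bigl(u^{-1}(a-1)\bigr),
\]
are additive, because $(a-1)(a'-1)\in u\mm$. They satisfy $\sum\alpha_j\phi_\omega(a_j)=1$, and only finitely many of them are distinct. By \eqref{eq:residue},
\[
\phi_\omega\circ\sigma=r_\omega\bigl(u^{-1}\sigma(u)\bigr)\,\phi_{\omega h}.
\]
So $h$ permutes the finitely many lines $F\phi_\omega$ in $\Hom(A_1,F)$. Fix $\omega$, and replace $h$ by a power so that $\phi_\omega\circ\sigma=\lambda\phi_\omega$. Here $\lambda$ is an eigenvalue of $h$ on $A_1$, so $\lambda\in k^\times$. Then $r_\omega(u^{-1}\sigma^n(u))=\lambda^n$. Since $u$ and $\sigma^n(u)$ commute,
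\[
\ell_\omega(u^{-n}h^nu^nh^{-n})=\lambda^{n^2}\qquad(n\ge1).
\]
Expand the left side by \eqref{eq:cocycle} and apply $\rho$. This writes $\lambda^{n^2}$ as a product of $4n$ elements of a fixed finite subset of $k^\times$. In a finitely generated abelian group this forces $\lambda$ to have finite order, which proves the claim.

Apply the claim to the kernel of each irreducible factor of the characteristic polynomial of $h$ on $A$. It shows that a power of $h$ acts unipotently. For that power, Lemma \ref{lem:second} applied to $\ker\delta^2$ gives $\ker\delta^2=\ker\delta$. Hence the power acts trivially.
\end{proof}

\section{Walls and the Bijectivity of the Lowest-Term Maps}

Next we study how the cocycle changes when one coordinate of $\omega$ is varied. The point is that an element has only finitely many walls, while the group moves every line along an infinite orbit.

Let $P$ be locally virtually polycyclic, and let $\psi:P\to\Lambda$ be a homomorphism. The group $P$ acts on the $V_i$ through $\pi\psi$. Fix a moving index $i$, and let $M_i$ be the kernel of the action of $P$ on $V_i$. Let $\Lambda_i\le\Lambda$ consist of the maps that do not depend on $\omega_i$. For $\eta\in\Ord(V_i)$, let $\psi_\eta(x)\in\Lambda_i$ be obtained from $\psi(x)$ by setting $\omega_i=\eta$. Then
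\begin{equation}\label{eq:onecoord}
\psi_\eta(xy)=\psi_\eta(x)\,\psi_{\eta x}(y).
\end{equation}
In particular each $\psi_\eta$ is a homomorphism on $M_i$. Let $W(x)$ be the set of walls of $\eta\mapsto\psi_\eta(x)$.

\begin{lemma}\label{lem:walls}
Let $h\in P\setminus M_i$.
\begin{enumerate}
\item[(i)] There is a locally constant map $\eta\mapsto c_\eta\in\Lambda_i\cap\ker\pi$, with values in the group generated by the elements $\psi_\xi(h)$, such that
\[
\psi_\eta(m)=c_\eta\,\psi_{o_i}(m)\,c_\eta^{-1}\qquad\text{for all }m\in M_i .
\]
\item[(ii)] If $\psi(h)\in\Lambda_i$, then $\psi(P)\le\Lambda_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\eta,\eta'$ be a flip along $w$. For $n\in\Z$, the pair $\eta h^n,\eta'h^n$ is a flip along a line $w_n$, and these lines are pairwise distinct. Put
\[
b_n=\psi_\eta(h^n)\,\psi_{\eta'}(h^n)^{-1}\in\ker\pi .
\]
We have $b_0=1$, and \eqref{eq:onecoord} gives $b_{n+1}=b_n$ unless $w_n\in W(h)$. So $b_n$ takes a constant value $b_+$ for $n\gg0$, and a constant value $b_-$ for $n\ll0$.

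Let $m\in M_i$ and $m_n=h^{-n}mh^n$. By \eqref{eq:onecoord},
\[
\psi_\eta(m)=\psi_\eta(h^n)\,\psi_{\eta h^n}(m_n)\,\psi_\eta(h^n)^{-1},
\]
and likewise for $\eta'$. All the $m_n$ lie in the finitely generated group $\langle m,h\rangle\cap M_i$, so all their walls lie in one finite set. Hence $w_n\notin W(m_n)$ for large $|n|$. It follows that
\begin{equation}\label{eq:holonomy}
\psi_\eta(m)=b_\pm\,\psi_{\eta'}(m)\,b_\pm^{-1}\qquad\text{for all }m\in M_i .
\end{equation}

Let $W_0$ be the set of lines $w$ for which $w_n\in W(h)$ holds both for some $n\ge0$ and for some $n<0$. Such a line lies between two members of $W(h)$ on an $\langle h\rangle$-orbit, so $W_0$ is finite. If $w\notin W_0$, then $b_+=1$ or $b_-=1$. So $W(m)\subseteq W_0$ for every $m\in M_i$.

By Lemma \ref{lem:gallery}, the function $\eta\mapsto\psi_\eta|_{M_i}$ is therefore locally constant. Apply Lemma \ref{lem:gallery} to this function and use \eqref{eq:holonomy}. Each of its finitely many values is conjugate to $\psi_{o_i}|_{M_i}$ by a product of elements of the form $b_+$. Choosing one such product for each value proves (i).

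(ii) Here $W(h)$ and $W_0$ are empty, so $\psi(M_i)\le\Lambda_i$. Given $x\in P$, write $xh=hxm$ with $m\in M_i$, which is possible because $Q$ is abelian. Then
\[
\psi_\eta(x)\,\psi(h)=\psi(h)\,\psi_{\eta h}(x)\,\psi(m).
\]
So the finite set $W(x)$ is $h$-invariant, and hence is empty.
\end{proof}

From now until the end of Section 8, take $\Gamma=\tG$. Let $H\le D^\times$ be a locally virtually polycyclic group with $D=D_k(H)$, and put
\[
\tH=F^\times H,\qquad M=\tH\cap\ker\pi .
\]
The group $\tH$ is a quotient of $F^\times\times H$, so it is locally virtually polycyclic. Its center is $F^\times$ by Proposition \ref{prop:center}.

\begin{proposition}\label{prop:bijection}
For every $\omega\in\Omega$, the map $\ell_\omega:\tH\to\tG$ is a bijection. In particular $\pi(\tH)=Q$, and $\ell_\omega$ restricts to an isomorphism $M\to N$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:kernel}, $\ell$ is injective on $\tH$. To pass from $\ell$ to $\ell_\omega$, we must first discard the coordinates on which $\tH$ acts trivially.

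The ring $R_{\tG}$ is graded by the ordered group $Q$. Taking the lowest homogeneous component is multiplicative, and so extends to an endomorphism $\ini$ of $D^\times$. We have $\ell\circ\ini=\ell$ and $\ini(x)\in D_N^\times\,\ell_\omega(x)$. Let $\Gamma_1\le\tG$ be the preimage of $\pi(\tH)$. Then $\ini$ maps $\tH$ isomorphically onto a subgroup $P\le D_{\Gamma_1}^\times$. The lowest-term cocycle of $D_{\Gamma_1}$ on $\Omega_1=\Omega(\Gamma_1,\omega)\subseteq\Omega$ is the restriction of $\ell$. Every index that is moving for $\Gamma_1$ is moved by $P$.

Suppose $x\in\tH$ and $\ell_\omega(x)=1$. Put $y=\ini(x)$, so that $\pi(y)=1$. By Lemma \ref{lem:walls}(i), changing one coordinate of $\xi\in\Omega_1$ replaces $\ell_\xi(y)$ by a conjugate. Since $\ell(y)$ depends on finitely many coordinates, $\ell_\xi(y)=1$ for all $\xi\in\Omega_1$. Proposition \ref{prop:kernel}, for $\Gamma_1$ and $\Omega_1$, shows that $y$ is central in $P$. So $x\in F^\times$, and hence $x=1$.

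If $\ell_\omega(x)=\ell_\omega(x')$ with $x,x'\in\tH$, then $xx'^{-1}\in M$, and \eqref{eq:cocycle} gives $\ell_\omega(xx'^{-1})=1$. This proves injectivity.

Elements in distinct $F^\times$-cosets of $\tH$ therefore have distinct values. By Lemma \ref{lem:rules}(ii), the lowest term of any nonzero element of $k[H]$ is the lowest term of an element of $\tH$. Given $g\in\tG$, write $gb=a$ with nonzero $a,b\in k[H]$. Then
\[
g\,\ell_{\omega g}(y)=\ell_\omega(x)\qquad\text{for some }x,y\in\tH .
\]
Hence $\pi(xy^{-1})=\pi(g)$, and \eqref{eq:cocycle} gives $\ell_\omega(xy^{-1})=g$.
\end{proof}

\section{From the Cocycle to an Isomorphism}

The bijections of Proposition \ref{prop:bijection} need not be homomorphisms. We correct them one coordinate at a time. After conjugation by the elements $c_\eta$, the remaining dependence on that coordinate lies in an abelian group, where it can be integrated out.

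\begin{theorem}\label{thm:straight}
There is an isomorphism $\tH\to\tG$ that is the identity on $F^\times$.
\end{theorem}

For a set $J$ of indices, call a homomorphism $\psi:\tH\to\Lambda$ \emph{$J$-reduced} if:
\begin{enumerate}
\item[(a)] $\pi\psi=\pi$;
\item[(b)] no $\psi(x)$ depends on a coordinate in $J$;
\item[(c)] for $m\in M$, the map $\psi(m)$ is obtained from $\ell(m)$ by setting $\omega_j=o_j$ for all $j\in J$.
\end{enumerate}
In this case $m\mapsto\psi(m)(\omega)$ is an isomorphism $M\to N$ for each $\omega$, by Proposition \ref{prop:bijection}.

\begin{lemma}\label{lem:step}
Let $\psi$ be $J$-reduced, and let $i$ be moving. There is a $(J\cup\{i\})$-reduced homomorphism $\psi'$ that agrees with $\psi_{o_i}$ on $M_i$.
\end{lemma}

\begin{proof}
Since $\pi(\tH)=Q$, we have $M_i\ne\tH$. Take $c_\eta$ from Lemma \ref{lem:walls}(i), and put
\[
\theta_\eta(x)=c_\eta^{-1}\,\psi_\eta(x)\,c_{\eta x}.
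\]
Then $\theta$ satisfies \eqref{eq:onecoord}, and $\theta_\eta=\psi_{o_i}$ on $M_i$. Evaluating $\theta_\eta$ on $xm=(xmx^{-1})x$ gives
\[
\theta_\eta(x)\,\psi_{o_i}(m)\,\theta_\eta(x)^{-1}=\psi_{o_i}(xmx^{-1})\qquad(m\in M).
\]
So $\theta_{\eta'}(x)^{-1}\theta_\eta(x)$ centralizes $\psi_{o_i}(M)$. It lies in $\ker\pi$, where multiplication is pointwise. Hence it belongs to the abelian normal subgroup $\mathcal Z\le\Lambda$ of maps with values in $Z(N)$.

For a locally constant map $t$ from $\Ord(V_i)$ into a single coset $\mathcal Zt_0$, define
\[
\av(t)=\Bigl(\int t(\eta)\,t_0^{-1}\,d\mu_i(\eta)\Bigr)\,t_0 .
\]
This does not depend on the representative $t_0$, because $\mu_i(1)=1$. It is unchanged when $\eta$ is translated by an element of $Q$. It also satisfies $\av(tt')=\av(t)\av(t')$, because $zt_0\cdot z't_0'=z\,(t_0z't_0^{-1})\cdot t_0t_0'$.

By \eqref{eq:onecoord} for $\theta$, the map $\psi'(x)=\av\bigl(\eta\mapsto\theta_\eta(x)\bigr)$ is therefore a homomorphism. It agrees with $\psi_{o_i}$ on $M_i$ and satisfies (a). It satisfies (b) for $J\cup\{i\}$, because $\psi'(x)$ lies in the group generated by the $\theta_\eta(x)$.
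\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:straight}]
Let $J_0$ be the set of indices on which no $\ell(x)$, $x\in\tH$, depends. Then $\ell|_{\tH}$ is $J_0$-reduced. If $i\notin J_0$ and $x$ acts nontrivially on $V_i$, then $\ell(x)$ depends on $\omega_i$, by Lemma \ref{lem:walls}(ii). Hence \emph{each $x\in\tH$ lies in $M_i$ for all but finitely many $i\notin J_0$}.

Well-order the indices outside $J_0$, and apply Lemma \ref{lem:step} to them in turn, starting from $\ell$. Fix $x$. At all but finitely many steps, the new image of $x$ is obtained from the old one by setting one coordinate equal to its base point. Such a step either changes nothing or shrinks the finite set of coordinates on which the image depends. So the image of $x$ changes only finitely often.

At a limit stage we may therefore take eventual values. They form a homomorphism that is reduced for the union of the earlier index sets.

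At the end we obtain a homomorphism whose values are constant maps, that is, a homomorphism $\psi:\tH\to\tG$. It restricts to the isomorphism $\ell_o:M\to N$ and induces an isomorphism $\tH/M\to Q$. So $\psi$ is an isomorphism, and it fixes $F^\times$.
\end{proof}

\section{Cancellation of the Central Coefficients}

It remains to pass from $F^\times H\cong F^\times G$ to $H\cong G$. The argument is that of Lin and Wang \cite[Sections 9--11]{LW}, and in the finitely generated case it follows their Sections 2 and 4. We repeat it in order to make clear that no ordering of $G$ is used. We quote three results.
\begin{enumerate}
\item[(A)] \cite[Theorem 9.9]{LW} If $k$ has characteristic zero and $U$ is a torsion-free abelian group, then $k(U)^\times/k^\times U$ is free abelian.
\item[(B)] \cite[Theorem 6.1]{LW} Let $k'$ be a field with an algebraically closed subfield $k_*$ of characteristic zero. Let $P\to B$ and $P'\to B$ be surjections from free abelian groups onto an abelian group. Let each character $B\to k_*^\times$ act on $k'(P)$ and $k'(P')$ by scaling monomials. If there is a $k'$-isomorphism $k'(P)\to k'(P')$ commuting with these actions, then there is an isomorphism $P\to P'$ over $B$.
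\item[(C)] \cite{RY}, in the form used in \cite[Lemma 4.5]{LW}. If an abelian group $B$ is generated by fewer than $n$ elements, then any two surjections $\Z^n\to B$ differ by an automorphism of $\Z^n$.
\end{enumerate}

\begin{proposition}\label{prop:cancel}
Suppose that $k$ has characteristic zero, or that $G$ and $H$ are finitely generated. Then $G\cong H$.
\end{proposition}

\begin{proof}
The group $H$ is torsion-free, so it has unique roots by Lemma \ref{lem:isolated}. It is locally polycyclic by Lemma \ref{lem:fitting}. Proposition \ref{prop:center}, applied to $H$, gives $F=k(Z(H))$.

Let $\psi$ be the isomorphism of Theorem \ref{thm:straight}. Put $E=\ker\rho\le\tG$ and $K=E\cap F^\times$, so that $F^\times=k^\times\times K$. The map $h\mapsto\rho(\psi(h))^{-1}\psi(h)$ embeds $H$ in $E$, because $H\cap k^\times=1$. It multiplies the elements of $Z(H)$ by scalars. Replacing $H$ by its image, we have
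\[
E=KG=KH,\qquad F=k(U)=k(U'),\qquad\text{where }U=K\cap G,\ \ U'=K\cap H .
\]
Each of $U$ and $U'$ is linearly independent over $k$.

The groups $E/G\cong F^\times/k^\times U$ and $E/H\cong F^\times/k^\times U'$ are free abelian. This is (A) in characteristic zero, and it is unique factorization in the finitely generated case. Put
\[
L=G\cap H,\qquad A=E/L,\qquad P=G/L,\qquad P'=H/L,\qquad B=E/KL .
\]
Then $A$ embeds in $E/G\times E/H$, so $A$, $P$ and $P'$ are free abelian. Both $P$ and $P'$ map onto $B$. We write $A$ additively, and let $\bar e$ be the class of $e\in E$.

It suffices to find an isomorphism $\beta:P\to P'$ over $B$. Indeed, the homomorphism $a\mapsto\beta(a)-a$ then takes values in $KL/L$, and so lifts to a homomorphism $\chi:P\to K$. The homomorphism $g\mapsto g\,\chi(\bar g)$ fixes $L$ and induces $\beta$. It is therefore an isomorphism $G\to H$.

\emph{Characteristic zero.} Let $\widehat F=\bar k\otimes_kF=\bar k(U)=\bar k(U')$. In the field $\widehat F(A)$, with monomials $X^a$, put $t_\kappa=\kappa X^{-\bar\kappa}$ for $\kappa\in K$. Let $k'$ be the subfield generated by $\bar k$ and the $t_\kappa$.

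The elements $t_\kappa X^a$ with $(\kappa,a)\in K\times P$ are linearly independent over $\bar k$. Indeed, those with a given exponent $a-\bar\kappa$ have distinct coefficients $\kappa$, all in one coset of $U$. Hence the $X^a$, $a\in P$, are linearly independent over $k'$. The field that they generate over $k'$ contains $u=t_uX^{\bar u}$ for $u\in U$. So it contains $\widehat F$ and all the $X^{\bar\kappa}$, and it equals $\widehat F(A)$.

The same holds for $P'$, so $k'(P)=\widehat F(A)=k'(P')$. The characters $B\to\bar k^\times$ act on $\widehat F(A)$ over $\widehat F$ by scaling the $X^a$, and they fix $k'$. Now (B) gives $\beta$.

\emph{Finitely generated groups.} The groups $U$ and $U'$ have the same rank, namely the transcendence degree of $F$ over $k$. Also $G/U\cong E/K\cong H/U'$. So $P$ and $P'$ have the same finite rank $n$.

Order $U'$, and let $\nu:F^\times\to U'$ be the lowest-exponent valuation. The rule $\kappa h\mapsto\nu(\kappa)h$ defines a retraction $E\to H$, which induces a homomorphism $f:P\to P'$ over $B$. If $f$ is not injective, then $B$ is generated by fewer than $n$ elements, and (C) gives $\beta$.

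If $f$ is injective, then $\nu$ is injective on $U$. Lowest terms then cannot cancel in $k[U]$, so $\nu(U)=\nu(F^\times)=U'$. The retraction therefore maps $G$ onto $H$, and we take $\beta=f$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:anyfield}}

For Theorem \ref{thm:main} we still have to show that the unknown group $H$ is locally polycyclic.

\begin{proposition}\label{prop:unknown}
Under the hypotheses of Theorem \ref{thm:main}, $H$ is locally polycyclic.
\end{proposition}

\begin{proof}
The Ore condition passes to the group algebra of a subgroup, by taking the components of an Ore equation on one coset. We may therefore replace $H$ by a finitely generated subgroup, and $G$ by a finitely generated subgroup such that $D_k(H)\subseteq D=D_k(G)$.

The ring $D^e=D\otimes_kD^{\mathrm{op}}$ is a ring of fractions of $D\otimes_kk[G]^{\mathrm{op}}\cong D[G]$. The latter is an iterated skew Laurent extension of $D$. So $D^e$ is noetherian of finite Krull dimension \cite[Chapters 1, 2 and 6]{MR}.

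Embed $k[H]$ in $D^e$ by $h\mapsto h\otimes h^{-1}$. The ring $D^e$ is flat over $k[H]\otimes k[H]^{\mathrm{op}}$, which is free over this copy of $k[H]$. Hence the functor $D^e\otimes_{k[H]}-$ is exact. For $S\le H$ it sends $k[H/S]$ to the nonzero cyclic module
\[
Y_S=D\otimes_{D_k(S)}D .
\]
If $S<S'$ and $s\in S'\setminus S$, then $s\notin D_k(S)$. So $s\otimes1-1\otimes s$ is a nonzero element of the kernel of $Y_S\to Y_{S'}$. Since $D^e$ is noetherian, every subgroup of $H$ is finitely generated.

We claim that every subgroup $S\ne1$ of $H$ maps onto $\Z$. This is clear if $\pi(S)\ne1$. Otherwise fix $\omega$, so that $\ell_\omega:S\to N$ is a homomorphism. The group $N/k^\times$ is torsion-free nilpotent, so we may assume $\ell_\omega(S)\le k^\times$. Rescaling by $s\mapsto\ell_\omega(s)^{-1}s$, which is injective, we may assume $\ell_\omega(S)=1$.

Let $g$ be a term of least value among the $\ell_\omega(s-1)$, where $s$ runs over a finite set of nontrivial generators. We have $\ell_\omega(sy)=\ell_\omega(y)$ for $s\in S$, and
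\[
st-1=(s-1)+s(t-1),\qquad s^{-1}-1=-s^{-1}(s-1).
\]
By Lemma \ref{lem:rules}(ii), no $s-1$ with $s\in S$ has smaller value than $g$. Send $s$ to $\ell_\omega(s-1)$ if $s-1$ has the same value as $g$, and to $0$ otherwise. This is a nonzero homomorphism from $S$ to the additive group $Fg$, which is torsion-free in characteristic zero. The claim follows.

Hence there is a chain $H=S_0>S_1>\cdots$ with $S_j/S_{j+1}\cong\Z$, which continues as long as $S_j\ne1$. The module $k[H/S_{j+1}]$ is induced from $k[S_j/S_{j+1}]=k[t^{\pm1}]$. The powers of $t-1$ give it an infinite descending chain with all factors isomorphic to $k[H/S_j]$. So $Y_{S_{j+1}}$ has an infinite descending chain with all factors isomorphic to $Y_{S_j}$, and its Krull dimension is strictly larger than that of $Y_{S_j}$. These dimensions are bounded by that of $D^e$. Thus the chain reaches $1$, and $H$ is poly-$\Z$.
\end{proof}

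\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:anyfield}]
Identify $D_k(H)$ with $D_k(G)$. The group $H$ is locally virtually polycyclic: by Proposition \ref{prop:unknown} in Theorem \ref{thm:main}, and by hypothesis in Theorem \ref{thm:anyfield}. Proposition \ref{prop:cancel} gives $G\cong H$ in both cases.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:virtual}]
By the Auslander--Swan theorem \cite[Chapter 5]{Segal}, a virtually polycyclic group embeds in some $\GL_n(\Z)$. The $3$-adic logarithm is injective on the congruence subgroup of level $3$, and $\log x^m=m\log x$. So this congruence subgroup has unique roots. Its intersection with the given group has finite index, and is polycyclic by Lemma \ref{lem:fitting}.
\end{proof}

\section{Non-Orderable Examples and Sharpness of the Hypotheses}

We give a group covered by our theorems that is not even virtually bi-orderable, and then test the hypotheses.

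\begin{example}\label{ex:nonorderable}
In $\Z^n\rtimes_T\langle t\rangle$, the $m$-th power of $(a,t^j)$ is $\bigl((1+T^j+\dots+T^{j(m-1)})a,\ t^{jm}\bigr)$. So this group has unique roots exactly when no eigenvalue of $T$ is a root of unity other than $1$.

Let $T$ be the companion matrix of $x^4-x+1$. This polynomial has no real root and has Galois group $S_4$. So a root $\lambda$ is not a root of unity, and the only proper subfield of $\Q(\lambda)$ is $\Q$. Hence no positive power of $\lambda$ is real.

A bi-invariant ordering on a subgroup of finite index would give an ordering of $\Q^4$ that is invariant under some $T^m$ with $m\ge1$. Up to a positive scalar, there is exactly one nonzero real functional that is nonnegative on its positive cone. This functional would be a real eigenvector of the transpose of $T^m$, which is impossible. Thus $\Z^4\rtimes_T\Z$ satisfies our hypotheses but has no bi-orderable subgroup of finite index.
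\end{example}

For an odd integer $r\ge1$, let $A=\Z[1/r]^2$. Let $G_r=A\rtimes\Z$ and $H_r=A\rtimes\Z$ be defined by the matrices
\[
\begin{pmatrix}0&r\\ r&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}r&0\\ 0&-r\end{pmatrix}
\]
respectively. They are ascending HNN extensions of $\Z^2$, and so are finitely presented, torsion-free, metabelian and of finite rank.

\begin{proposition}\label{prop:counter}
The groups $G_r$ and $H_r$ are not isomorphic, and they have unique roots if $r>1$. Nevertheless $D_k(G_r)\cong D_k(H_r)$ as $k$-algebras if $r=1$, or if $r$ is the characteristic of $k$.
\end{proposition}

\begin{proof}
The abelianizations are $\Z\oplus\Z/(r^2-1)$ and $\Z\oplus\Z/(r-1)\oplus\Z/(r+1)$. Only the second maps onto $(\Z/2)^3$. For $r>1$ the eigenvalues $\pm r$ are not roots of unity, so roots are unique by the computation in Example \ref{ex:nonorderable}.

The field $k(A)$ is the union of the fields $k(x_n,y_n)$, where $x_{n+1}^r=x_n$ and $y_{n+1}^r=y_n$. In $G_r$, the generator of $\Z$ acts by $x_n\mapsto y_n^r$ and $y_n\mapsto x_n^r$. Put
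\[
u_n=x_n+y_n,\qquad w_n=x_n/y_n,
\]
so that $k(u_n,w_n)=k(x_n,y_n)$. Under either hypothesis, the $r$-th power map is additive. Hence $u_{n+1}^r=u_n$ and $w_{n+1}^r=w_n$, and the generator acts by $u_n\mapsto u_n^r$ and $w_n\mapsto w_n^{-r}$. This is the action that defines $H_r$. So the two skew Laurent rings over $k(A)$ are isomorphic, and so are their division rings of fractions.
\end{proof}

The case $r=1$ is a supersolvable example of the kind given in \cite{FSSS}. It shows over every field that unique roots cannot be dropped. The case of an odd prime $r$ shows that unique roots do not suffice beyond polycyclic groups: composing with the Frobenius map hides a symmetry of order two.

\section{Concluding Remarks and Future Directions}

Among locally polycyclic groups in characteristic zero, uniqueness of roots is enough to recover a group from its division ring, with no nilpotency or orderability. Our results leave the following questions unanswered.

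\begin{enumerate}
\item \textbf{Solvable groups of finite rank.} Does Theorem \ref{thm:main} hold for these groups in characteristic zero? Lines in the factors $V_i$ may then have finite orbits, and Sections 2 and 6 no longer apply. By Proposition \ref{prop:counter}, a proof would have to use the characteristic.
\item \textbf{Polycyclic groups without unique roots.} Does $D_k(G)$ determine a torsion-free polycyclic group up to commensurability? Corollary \ref{cor:virtual} does not give this, because an isomorphism of division rings need not respect subgroups of finite index.
\item \textbf{Infinitely generated groups in positive characteristic.} Theorem \ref{thm:straight} holds over every field. To extend Theorem \ref{thm:anyfield} to locally polycyclic groups, one needs only the cancellation step of Section 8, which we have not carried out in that setting.
\item \textbf{Arbitrary bi-orderable groups.} We do not know whether all amenable bi-orderable groups are distinguished by their division rings. Proposition \ref{prop:kernel} uses finite generation of abelian normal subgroups, which already fails for $\Z\wr\Z$.
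\end{enumerate}

\end{document}
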